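\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\title[Equivalence of complex manifolds]{Equivalence of complex manifolds with isomorphic semigroups of endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\D{{\mathbb D}}
\newcommand\ddb{i\partial\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{abstract}
Eremenko showed that Riemann surfaces with nonconstant bounded holomorphic functions are distinguished, up to conformal or anticonformal equivalence, by their semigroups of holomorphic endomorphisms. Merenkov did the same for bounded domains in $\C^n$.

We prove that a complex manifold with one nonconstant bounded holomorphic function is determined in this way among all complex manifolds if it is K\"ahler, or hyperbolic, or of dimension at most three. We give counterexamples in every dimension greater than three. We also prove that every domain in a Stein manifold which contains an entire curve is determined by its endomorphisms.
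\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

By a theorem of L.~Bers \cite{Be}, the ring of holomorphic functions on a plane domain determines the domain up to a conformal or anticonformal map. L.~Rubel asked whether the ring can be replaced by the semigroup $E(X)$ of holomorphic self-maps of $X$. A.~Hinkkanen \cite{Hi} found that in general it cannot, since $E(X)$ may consist of the identity and the constants. A.~Eremenko \cite{Er} gave a positive answer for pairs of Riemann surfaces that carry nonconstant bounded holomorphic functions.

In several variables, S.~Merenkov \cite{Me} answered the question for pairs of bounded domains, and G.~Buzzard and Merenkov \cite{BM} for $\C^n$. R.~Andrist \cite{An} observed that in Merenkov's theorem one of the two domains may be an arbitrary manifold, and he treated Stein spaces containing a properly embedded copy of $\C$. Recently Andrist and W.~Zwonek \cite{AZ} added Stein manifolds that retract onto a properly embedded copy of $\C^*$, and pairs of pseudoconvex Reinhardt domains in $\C^2$. In all these results holomorphic functions provide coordinates on the manifold. Eremenko's hypothesis asks for just one function, and we determine in which dimensions it suffices.

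Manifolds are assumed connected, Hausdorff and second countable. We do not consider singular spaces, which are allowed in \cite{An} and, for the second space, in \cite{AZ}. As in \cite{Me}, \emph{(anti-) biholomorphic} means biholomorphic or antibiholomorphic.

\begin{theorem}\label{T:Main}
Let $X,Y$ be complex manifolds, and let $\varphi: E(X)\to E(Y)$ be an isomorphism of semigroups. Suppose that $X$ carries a nonconstant bounded holomorphic function. Then $\dim X=\dim Y$, and
\begin{equation}\label{E:C}
\varphi f=\psi\circ f\circ\psi^{-1},\qquad f\in E(X),
\end{equation}
for a bijection $\psi:X\to Y$ which restricts to an (anti-) biholomorphic map between dense open subsets. The map $\psi$ is (anti-) biholomorphic on all of $X$ in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ or $Y$ admits a K\"ahler metric;
\item[(b)] $X$ or $Y$ is Kobayashi hyperbolic;
\item[(c)] $\dim X\le 3$.
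\end{enumerate}
\end{theorem}

The metric in (a) need not be complete, so (a) covers all domains in Stein or projective manifolds. One would like to remove the conditions (a)--(c) altogether. This is impossible, and the bound in (c) is sharp.

\begin{theorem}\label{T:Ex}
For every $n\ge4$ there are $n$-dimensional complex manifolds $X$ and $Y$, both carrying nonconstant bounded holomorphic functions, such that $E(X)$ and $E(Y)$ are isomorphic but there is no (anti-) biholomorphic map of $X$ onto $Y$.
\end{theorem}

For domains in Stein manifolds, an entire curve can take the place of the bounded function. The curve need not be proper or injective.

\begin{theorem}\label{T:St}
Let $X$ be a domain in a Stein manifold, and suppose that there is a nonconstant holomorphic map $\C\to X$. If $\psi$ is a bijection of $X$ onto a complex manifold $Y$ with $\psi\circ E(X)\circ\psi^{-1}\subset E(Y)$, then $\psi$ is (anti-) biholomorphic. In particular, every isomorphism $E(X)\to E(Y)$ has the form \eqref{E:C} with $\psi$ (anti-) biholomorphic.
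\end{theorem}

This contains the results on $\C^n$, on embedded lines and on embedded copies of $\C^*$ quoted above, as far as manifolds are concerned. It also applies to all Stein Oka manifolds of positive dimension. Together with Theorem~\ref{T:Main} it settles the case of pseudoconvex Reinhardt domains in all dimensions.

\begin{corollary}\label{C:R}
If $X\subset\C^n$ is a pseudoconvex Reinhardt domain and $Y$ is a complex manifold, then every isomorphism $E(X)\to E(Y)$ has the form \eqref{E:C} with $\psi$ (anti-) biholomorphic.
\end{corollary}

The proof in \cite{Me} linearizes injective endomorphisms with relatively compact image, and in our setting these need not exist. We use only endomorphisms that factor through the unit disc $\D$ or through $\C$; the idea of representing functions by such endomorphisms is taken from \cite{An}. In Sections~\ref{S:Top} and~\ref{S:Con} we show that, up to complex conjugation, $\psi$ takes holomorphic discs to holomorphic discs. What remains is a problem of Hartogs type for maps into a manifold. It is studied in Sections~\ref{S:Sing}--\ref{S:Three}, and Theorems~\ref{T:Main} and~\ref{T:St} follow in Section~\ref{S:Pr}. In Sections~\ref{S:Lac} and~\ref{S:Ex} we build two manifolds with the same holomorphic discs and different topologies, and prove Theorem~\ref{T:Ex}.

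Finally, in Section~\ref{S:Epi} we extend the theorem of \cite{Me} on epimorphisms.

\begin{theorem}\label{T:Epi}
Suppose that bounded holomorphic functions separate the points of $X$, and that $\dim Y>0$. Then every surjective homomorphism $\varphi:E(X)\to E(Y)$ has the form \eqref{E:C} with $\psi$ (anti-) biholomorphic.
\end{theorem}

\section{Topology}\label{S:Top}

We recall an argument of Schreier \cite{Sc}. The constant maps $c_x$ are exactly the elements $c\in E(X)$ with $c\circ f=c$ for all $f$. So an isomorphism $\varphi$ defines a bijection $\psi$ by $\varphi c_x=c_{\psi(x)}$. Applying $\varphi$ to $f\circ c_x=c_{f(x)}$ gives \eqref{E:C}.

Let $\overline Y$ denote $Y$ with the conjugate complex structure. Note that $E(\overline Y)=E(Y)$.

\begin{proposition}\label{P:Core}
Let $R$ be $\D$ or $\C$, and suppose that there are nonconstant holomorphic maps $X\to R$ and $R\to X$. Let $\psi:X\to Y$ be a bijection with $\psi\circ E(X)\circ\psi^{-1}\subset E(Y)$. Then, after replacing $Y$ by $\overline Y$ if necessary,
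\begin{enumerate}
\item[(i)] $h\circ\psi^{-1}$ is holomorphic for every holomorphic $h:X\to R$;
\item[(ii)] $\psi\circ\gamma$ is holomorphic for every holomorphic $\gamma:R\to X$.
\end{enumerate}
\end{proposition}

The proof occupies this section and the next. Fix a nonconstant holomorphic $\gamma_0:R\to X$ and put $\chi=\psi\circ\gamma_0$. The fibres of $\chi$ are at most countable. Let $\mathcal A$ be the set of functions $h\circ\psi^{-1}$ with $h:X\to R$ holomorphic. Since $\gamma_0\circ p\circ h\in E(X)$, we have
\begin{equation}\label{E:K}
\chi\circ p\circ u\in E(Y)\quad\text{if $u\in\mathcal A$, $p$ is entire, and $p(u(Y))\subset R$.}
\end{equation}

The next proof uses interpolation with values in a dense set, a device that Hinkkanen \cite{Hi} applied to $E(\C)$.

\begin{lemma}\label{L:Cont}
Every $u\in\mathcal A$ is continuous.
\end{lemma}

\begin{proof}
Otherwise there are points $y_k\to y$ such that $b_k=u(y_k)$ tends to a limit $b'\in\C\cup\{\infty\}$ different from $b=u(y)$. We may assume that $b_k\ne b$, and that the $b_k$ are either all distinct or all equal. Fix a metric $d$ on $Y$. We shall find an entire $p$ with $p(R)\subset R$ and $p(b)=0$ such that
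$$
\inf_k d\big(\chi(p(b_k)),\chi(0)\big)>0 .
$$
Then $\chi\circ p\circ u$ is discontinuous at $y$, contrary to \eqref{E:K}.

If $b'=\infty$, then $R=\C$. Choose $t_1$ with $\chi(t_1)\ne\chi(0)$, and use the Weierstrass interpolation theorem to get $p(b)=0$ and $p(b_k)=t_1$.

Let $b'$ be finite, and put $r=\frac14\min(1,|b'-b|)$. Apart from a countable set, the disc $|t|<r$ is the union of the sets
$$
S_j=\{t:\ |t|<r,\ d(\chi(t),\chi(0))>1/j\}.
$$
By Baire's theorem one of them, say $S$, is dense in a disc $|t-t_1|<2\varepsilon$ with $t_1\in S$ and $\varepsilon<1/2$. Put $p_0(z)=t_1(z-b)/(b'-b)$. If $R=\D$, then $|p_0|\le1/2$ on $\D$. If all $b_k$ equal $b'$, we take $p=p_0$.

If the $b_k$ are distinct, discard finitely many so that $|p_0(b_k)-t_1|<\varepsilon$ for all $k$, and let $L=\sup|b_k|$. Define
$$
p_k(z)=p_{k-1}(z)+a_k(z-b)\prod_{j<k}(z-b_j),
$$
choosing $a_k$ so that $p_k(b_k)\in S$ and $|p_k-p_{k-1}|<2^{-k}\varepsilon$ for $|z|\le L+k$. This is possible because $|p_{k-1}(b_k)-t_1|<2\varepsilon$ and $S$ is dense in that disc. The limit $p$ is entire, $p(b)=0$, and $p(b_k)\in S$ for all $k$. If $R=\D$, then $|p|<1$ on $\D$.
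\end{proof}

\section{Conformality}\label{S:Con}

Fix a nonconstant $u\in\mathcal A$; if $R=\D$, take $|u|<1/4$. The map $G=\chi\circ u$ is holomorphic. It is nonconstant, because $u(Y)$ is uncountable. Hence there are a holomorphic function $\zeta$ on an open set $W\subset Y$, a disc $V'\subset\C$, and a holomorphic map $\delta:V'\to G^{-1}(W)$ such that $\zeta\circ G\circ\delta=\mathrm{id}$.

The map $u\circ\delta$ is then injective, and it is continuous by Lemma~\ref{L:Cont}. By invariance of domain it is a homeomorphism of $V'$ onto an open set $V\subset R$. We have $\chi(V)\subset W$, and the inverse homeomorphism is $g=\zeta\circ\chi|_V$.

\begin{lemma}\label{L:Conf}
The map $g$ is conformal or anticonformal on some disc $V_0\subset V$.
\end{lemma}

\begin{proof}
Let $p$ be a translation $z\mapsto z+t$ with $|t|<1/2$, or a rotation $z\mapsto a+i(z-a)$ with $a\in V$. Then $p(u(Y))\subset R$. By \eqref{E:K}, the map
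\begin{equation}\label{E:G}
g\circ p\circ g^{-1}=\zeta\circ(\chi\circ p\circ u)\circ\delta
\end{equation}
is holomorphic on the open set where the left side is defined.

Fix a disc $V''\Subset V'$. For small $t$ the function $F_t(\xi)=g(g^{-1}(\xi)+t)$ is holomorphic on $V''$. It is continuous in $(t,\xi)$, and $F_0=\mathrm{id}$. Let $\kappa$ be a smooth probability density supported very near $t=0$. Then $F=\int F_t\,\kappa(t)\,dA(t)$ is holomorphic and uniformly close to the identity, so it is locally invertible at the centre of $V''$. On the other hand,
$$
F(g(z))=\int g(z+t)\,\kappa(t)\,dA(t)
$$
is a smooth function of $z$. Thus $g$ is smooth on some open set. Since $g$ is open, Sard's theorem gives a disc $V_0$ on which $dg$ is invertible.

For $a\in V_0$, differentiate \eqref{E:G} for the rotation about $a$. We find that $dg(a)\circ i\circ dg(a)^{-1}$ is multiplication by a complex number. Its square is $-1$, so the number is $\pm i$. By continuity the sign is constant on $V_0$.
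\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Core}]
Replacing $Y$ and $\zeta$ by $\overline Y$ and $\bar\zeta$ if necessary, we may assume that $g$ is conformal on $V_0$. Let $u_1\in\mathcal A$ and $y\in Y$. Choose a nonconstant affine map $p:R\to R$ with $p(u_1(y))\in V_0$. By Lemma~\ref{L:Cont}, $p\circ u_1$ takes values in $V_0$ near $y$, and there
$$
p\circ u_1=g^{-1}\circ\zeta\circ(\chi\circ p\circ u_1).
$$
The right side is holomorphic. This proves (i).

In particular $u$ is holomorphic, and $du(y)\neq0$ at some point $y$. Given $t\in R$, compose $u$ with an automorphism of $R$ so that $u(y)=t$. Let $\sigma$ be a holomorphic right inverse of $u$ near $t$. For every holomorphic $\gamma:R\to X$ we have $\psi\circ\gamma\circ u\in E(Y)$, so $\psi\circ\gamma=(\psi\circ\gamma\circ u)\circ\sigma$ is holomorphic near $t$. This proves (ii).
\end{proof}

\section{Singular sets}\label{S:Sing}

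A map $f:M\to Y$ between complex manifolds is \emph{holomorphic on discs} if $f\circ\gamma$ is holomorphic for every holomorphic $\gamma:\D\to M$. No continuity is assumed. By Hartogs' theorem on separate analyticity, such a map is holomorphic on every open set that it sends into a chart. Its \emph{singular set} $Z(f)$ is the closed set of points near which it is not holomorphic.

We use the following facts of potential theory \cite{Kl,Ra}. A locally pluripolar subset of $\C^n$ lies in $\{v=-\infty\}$ for a plurisubharmonic $v\not\equiv-\infty$ on $\C^n$ (Josefson). Countable unions of such sets are pluripolar. If plurisubharmonic functions $v_j$ are locally uniformly bounded above, then $v=\limsup v_j$ equals its upper semicontinuous regularization $v^*$ off a pluripolar set (Bedford--Taylor). Polar subsets of $\C$ have zero length, and a compact polar set is exactly the $-\infty$ set of a subharmonic function (Evans).

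The lemmas of this section follow classical arguments on separate analyticity; compare \cite{JP,Sh}, and \cite{GZ} for Lemma~\ref{L:Pl}.

\begin{lemma}\label{L:H}
Let $G\subset\C^k$ be a domain and $\Delta$ a disc. Let $f:G\times\Delta\to Y$ be holomorphic on discs. For all $z\in G$ outside a pluripolar set, $\{z\}\times\Delta$ is either contained in $Z(f)$ or disjoint from it.
\end{lemma}

\begin{proof}
Let $U$ run through a countable atlas of $Y$, and $a$ through a countable dense subset of $\Delta$. On the open set of $z$ with $(z,a)\notin Z(f)$ and $f(z,a)\in U$, expand
$$
f(z,w)=\sum_j c_j(z)(w-a)^j
$$
in the coordinates of $U$. The $c_j$ are holomorphic. By Cauchy's estimates the functions $j^{-1}\log|c_j|$ are locally uniformly bounded above. Let $v$ be their upper limit, and let $N$ be the union of the sets $\{v<v^*\}$ over all $(a,U)$. It is pluripolar.

Let $z_0\notin N$. It suffices to show that the open set $\{w:(z_0,w)\notin Z(f)\}$ is closed in $\Delta$. Let $w_0\in\Delta$ be in its closure. We can choose $a$ in this set, a chart $U$, and $r>|w_0-a|$ such that $f(z_0,w)\in U$ for $|w-a|\le r$. Then $v^*(z_0)=v(z_0)\le-\log r$.

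Fix $r'$ with $|w_0-a|<r'<r$. By Hartogs' lemma on subharmonic functions, the series converges uniformly for $|w-a|\le r'$ and $z$ near $z_0$. If $z$ is close enough to $z_0$, the sum takes values in $U$, and it equals $f$ by the identity theorem in $w$. So $(z_0,w_0)\notin Z(f)$.
\end{proof}

\begin{lemma}\label{L:Pol}
Let $f$ be holomorphic on discs in a polydisc $\Delta^n$, $n\ge2$. Then the projection of $Z(f)$ along each coordinate axis is pluripolar in $\C^{n-1}$. In particular, $Z(f)$ is nowhere dense.
\end{lemma}

\begin{proof}
We first show, by induction on $n\geq1$, that $f$ is holomorphic on some open set. The case $n=1$ is clear. For each $w\in\Delta$ the inductive hypothesis gives $f(B\times\{w\})\subset K$, where $B$ belongs to a fixed countable base of $\Delta^{n-1}$ and $K$ to a fixed countable family of compact subsets of charts. For given $B$ and $K$ the set of such $w$ is closed. By Baire's theorem one of these sets contains a disc $\Delta'$, and then $f$ is holomorphic on $B\times\Delta'$.

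Next, let $G\subset\Delta^{n-1}$ be a domain and $\Delta'\subset\Delta$ a disc, and suppose that $Z(f)\cap(G\times\Delta')$ is pluripolar. Let it lie in $\{v=-\infty\}$, and choose $w\in\Delta'$ with $v(\cdot,w)\not\equiv-\infty$. Then $(z,w)\notin Z(f)$ for all $z\in G$ outside a pluripolar set. By Lemma~\ref{L:H}, the projection of $Z(f)\cap(G\times\Delta)$ to $G$ is pluripolar. Hence $Z(f)\cap(G\times\Delta)$ is pluripolar too.

Start from a small polydisc that misses $Z(f)$, and apply this step to each variable in turn. It follows that $Z(f)$ is pluripolar. One more application, with $G=\Delta^{n-1}$ and any chosen axis, gives the assertion.
\end{proof}

\begin{lemma}\label{L:Pl}
Let $f$ be holomorphic on discs near $0\in\C^n$, $n\geq2$. If its restriction to every two-dimensional linear subspace is holomorphic near $0$, then $f$ is holomorphic near $0$.
\end{lemma}

\begin{proof}
In a chart centred at $f(0)$, write $f(t\xi)=\sum_{k\ge1}P_k(\xi)t^k$ for each $\xi\in\C^n$ and small $t$. On every two-dimensional subspace $P_k$ is a homogeneous polynomial of degree $k$. So it has degree at most $k$ on every affine line, and Lagrange interpolation in each variable shows that it is a polynomial on $\C^n$.

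The closed sets $\{\xi:|P_k(\xi)|\le j^k\text{ for all }k\}$ cover $\C^n$, so one of them contains a ball. The Bernstein--Walsh inequality then gives $|P_k|\le C^k$ on the unit ball. Thus $\sum P_k$ is a holomorphic map of a small ball into the chart. It equals $f$ by the identity theorem on each line through $0$.
\end{proof}

\section{K\"ahler targets}\label{S:Kah}

\begin{proposition}\label{P:K}
Let $f:M\to Y$ be holomorphic on discs, and let $x\in M$. Suppose that $Y$ carries a smooth closed $(1,1)$-form $\omega\ge0$ which is positive definite at $f(x)$. Then $f$ is holomorphic near $x$.
\end{proposition}

We bound the volume of the graph, following the method used by Siu \cite{Si2} to extend meromorphic maps. Two theorems on closed positive currents are needed; both are proved in \cite[Chapter III]{De}.

The first is the Skoda--El Mir theorem. Let $P'$ be a closed set which is locally the exact $-\infty$ set of a plurisubharmonic function. If a closed positive current on the complement of $P'$ has finite mass near each point of $P'$, then its extension by zero is closed.

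The second is Siu's theorem \cite{Si1}: for $c>0$, the points where a closed positive current has Lelong number at least $c$ form an analytic set.

\begin{proof}
By Lemma~\ref{L:Pl} we may assume that $M$ is a neighborhood of $x=0$ in $\C^2$. Write $Z=Z(f)$. By Lemma~\ref{L:Pol}, the part of $Z$ in a small closed bidisc lies in $P\times Q$, where $P$ and $Q$ are compact polar sets. As they have zero length, there is a smaller bidisc $\Delta=\Delta_1\times\Delta_2$ centred at $0$ with $\partial\Delta_1\cap P=\partial\Delta_2\cap Q=\emptyset$. Then $Z\cap\overline\Delta$ is a compact subset of $\Delta$. Off $Z$, the form $T=f^*\omega$ is smooth, closed and nonnegative. Let $\omega_0$ be the Euclidean K\"ahler form.

\emph{Step 1: $\int_{\Delta\setminus Z}T\wedge\omega_0<\infty$.}
For $z\in\overline\Delta_1\setminus P$ put $a(z)=\int_{\{z\}\times\Delta_2}T$. This function is continuous, hence bounded, on $\partial\Delta_1$. Since $P$ has zero length, every $z\in\Delta_1\setminus P$ can be joined to a point $z'\in\partial\Delta_1$ by a segment $\sigma$ missing $P$. By Stokes' theorem,
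$$
|a(z)-a(z')|=\Big|\int_{\sigma\times\partial\Delta_2}T\Big|.
$$
The right side is bounded, because $T$ is smooth near $\partial\Delta$. So $a$ is bounded. The same holds with the variables exchanged, and Fubini's theorem gives the claim.

\emph{Step 2: $\int_{\Delta\setminus Z}T\wedge T<\infty$.}
Apply the Skoda--El Mir theorem to $P'=(P\cap\Delta_1)\times\Delta_2$. It shows that the integrable form $T$ is a closed positive current on $\Delta$. So $T=\ddb\rho$, where $\rho$ is plurisubharmonic on $\Delta$ and smooth off $Z$. Let $\rho_\varepsilon$ be its standard regularizations. Let $\theta\geq0$ be a test function on $\Delta$ equal to $1$ near $Z\cap\Delta$. The integrals
$$
\int\theta\,(\ddb\rho_\varepsilon)^2=\int\rho_\varepsilon\,\ddb\theta\wedge\ddb\rho_\varepsilon
$$
stay bounded, since the support of $\ddb\theta$ misses $Z$. Fatou's lemma gives the claim.

\emph{Step 3: the graph is closed.}
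Let $U$ be a coordinate ball about $f(0)$ on which $\omega>0$, and put
$$
\Gamma=\{(m,f(m)):\ m\in\Delta\setminus P',\ f(m)\in U\}.
$$
This is a closed complex surface in $(\Delta\setminus P')\times U$. By Steps 1 and 2 it has finite volume for the metric $\omega_0+\omega$. So the current of integration over $\Gamma$ extends by zero to a closed positive current on $\Delta\times U$, whose support is the closure $\overline\Gamma$ of $\Gamma$ in $\Delta\times U$. Its Lelong numbers equal $1$ on $\Gamma$, and by upper semicontinuity they are at least $1$ on $\overline\Gamma$. By Siu's theorem $\overline\Gamma$ is analytic.

We claim that
\begin{equation}\label{E:Gr}
\overline\Gamma=\{(m,f(m)):\ m\in\Delta,\ f(m)\in U\}.
\end{equation}
The inclusion $\supset$ holds because $f$ is continuous on the discs $\Delta_1\times\{w\}$ and $P$ is nowhere dense.

Conversely, $\Gamma$ is open and dense in $\overline\Gamma$. Passing to a resolution of singularities, we find through any given point of $\overline\Gamma$ a holomorphic disc $(\alpha,\beta):\D\to\overline\Gamma$ that meets $\Gamma$. The maps $\beta$ and $f\circ\alpha$ are holomorphic and agree on a nonempty open set. Hence they agree on $\D$, and the given point lies on the graph of $f$. This proves \eqref{E:Gr}.

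\emph{Step 4.}
Let $U'\Subset U$ be a smaller ball about $f(0)$. Suppose that $m_k\to0$ and $f(m_k)\notin U'$. As $f$ is continuous on the segment $[0,m_k]$, this segment contains a point $m_k'$ with $f(m_k')\in\partial U'$. By \eqref{E:Gr}, a subsequence of $(m_k',f(m_k'))$ converges to a point of $\overline\Gamma$ in $\{0\}\times\partial U'$. Using \eqref{E:Gr} again we get $f(0)\in\partial U'$, which is absurd. So $f$ maps a neighborhood of $0$ into $U'$, and it is holomorphic there.
\end{proof}

\section{Dimension three}\label{S:Three}

\begin{proposition}\label{P:3}
Let $\psi:X\to Y$ be a bijection such that $\psi$ and $\psi^{-1}$ are holomorphic on discs. Then $\dim X=\dim Y$, and $\psi$ maps $X\setminus Z(\psi)$ biholomorphically onto $Y\setminus Z(\psi^{-1})$. If $\dim X\le3$, then $\psi$ is biholomorphic.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Pol}, both maps are holomorphic and injective on nonempty open sets, so the dimensions agree. An injective holomorphic map between manifolds of equal dimension is biholomorphic onto an open set. This gives the second assertion.

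For the last one we may assume that $\dim X=3$, after multiplying both manifolds by a polydisc. Suppose that $Z(\psi^{-1})$ is nonempty. Take a coordinate polydisc in $Y$ that meets it, and let $Z'$ be the intersection.

\emph{A thin slice.}
By Lemma~\ref{L:Pol}, the three projections of $Z'$ to $\C^2$ are pluripolar. For a pluripolar set in $\C^2$, the slices obtained by fixing one coordinate are polar, except for a polar set of values of that coordinate. Hence there is a polar set $P\subset\C$ such that, for $i=1,2,3$ and $c\notin P$, the slice $Z'\cap\{z_i=c\}$ lies in a product of two polar sets.

If some point of $Z'$ has a coordinate outside $P$, we take the corresponding slice. If not, then $Z'\subset P\times P\times P$, and any slice through a point of $Z'$ will do. In either case, after translating and permuting the coordinates, we have a point $y=0\in Z'$ such that $Z'\cap\{z_3=0\}$ lies in a product of two polar sets.

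Consequently there is a small bidisc $\Delta$ about $0$ such that $\partial\Delta\times\{0\}$ misses $Z'$. Since $Z'$ is closed, so does the compact set
$$
K=\partial\Delta\times\{|z_3|\le\delta\}
$$
for small $\delta>0$. The map $\psi^{-1}$ is continuous on $K$. So $\psi^{-1}(K)$ is compact, and it does not contain $x=\psi^{-1}(y)$. Thus $\psi$ maps a neighborhood of $x$ into $Y\setminus K$.

\emph{A closed form on $Y\setminus K$.}
Take nonnegative test functions $\eta,\theta$ on the disc $|z_3|<\delta$, with $\eta(0)=1$ and $\theta=1$ on the support of $\eta$. On $\Delta\times\{|z_3|<\delta\}$ put
$$
\omega=\ddb\big(\eta(z_3)^2(|z_1|^2+|z_2|^2)\big)+C\,\theta(z_3)\,i\,dz_3\wedge d\bar z_3 .
$$
This form is closed. It vanishes outside $\Delta\times\operatorname{supp}\theta$, which is a closed subset of $Y\setminus K$. So it extends by zero to a smooth closed form on $Y\setminus K$.

The first term vanishes when $z_3\notin\operatorname{supp}\eta$. As a Hermitian form on vectors $(\xi',\xi_3)\in\C^2\times\C$, it is at least
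$$
\eta^2|\xi'|^2-C_1\eta|\xi'||\xi_3|-C_1|\xi_3|^2\ \ge\ \tfrac12\eta^2|\xi'|^2-C_2|\xi_3|^2 .
$$
For $C>C_2$ we therefore have $\omega\ge0$, and $\omega>0$ at $y$. By Proposition~\ref{P:K}, $\psi$ is holomorphic near $x$. Then $y\notin Z(\psi^{-1})$, a contradiction.
\end{proof}

\section{Proving that $\psi$ is (anti-) biholomorphic}\label{S:Pr}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Let $\psi$ be the bijection of Section~\ref{S:Top}. Apply Proposition~\ref{P:Core} with $R=\D$. After replacing $Y$ by $\overline Y$ if necessary, $\psi$ is holomorphic on discs, and $Y$ has a nonconstant bounded holomorphic function.

So Proposition~\ref{P:Core} also applies to $\psi^{-1}$, which is therefore holomorphic on discs as a map to $X$ or to $\overline X$. In the second case every holomorphic disc $\gamma=\psi^{-1}\circ(\psi\circ\gamma)$ in $X$ would also be antiholomorphic, hence constant. So the first case holds. Proposition~\ref{P:3} and Lemma~\ref{L:Pol} now give the general assertions and case (c).

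In cases (a) and (b) we may assume, by symmetry, that the condition holds for $Y$. It suffices to prove that $\psi$ is holomorphic. In case (a) this is Proposition~\ref{P:K}. In case (b), note that $\psi$ does not increase the Kobayashi pseudodistance, since the latter is defined by chains of discs. This pseudodistance is always continuous, and on a hyperbolic manifold it induces the topology \cite{Ko}. So $\psi$ is continuous, and hence holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:St}]
By the embedding theorem for Stein manifolds, $X$ is a locally closed submanifold of some $\C^N$. Apply Proposition~\ref{P:Core}(i), with $R=\C$, to the coordinate functions. After replacing $Y$ by $\overline Y$ if necessary, $\psi^{-1}:Y\to X$ is holomorphic. Injectivity gives $\dim Y\le\dim X$. Surjectivity and Sard's theorem give the opposite inequality. So $\psi^{-1}$ is biholomorphic.
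\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:R}]
The logarithmic image $L\subset\R^n$ of $X$ is convex. If $L$ contains a line $a+\R v$, then $t\mapsto(e^{a_j+tv_j})_j$ is a nonconstant entire curve in $X$, and Theorem~\ref{T:St} applies.

Otherwise the cone of linear forms bounded above on $L$ has nonempty interior, so it contains a nonzero integer vector $k$. The monomial $z^k$ is bounded on $X\cap(\C^*)^n$, and it extends to $X$ by Riemann's theorem. Now Theorem~\ref{T:Main}(a) applies.
\end{proof}

\section{A lacunary series}\label{S:Lac}

For general targets, a map can extend along every curve through a point without extending meromorphically; the first example known to us is due to Hirschowitz \cite{Hr}. We need a map of a related kind which has the same limit along all curves. The use of two complementary lacunary series is borrowed from Ramey and Ullrich \cite{RU}.

Let $\beta=\sqrt2$, let $B$ be the unit bidisc, and put
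$$
H=\{(x,y)\in B:\ |y|=|x|^\beta\}.
$$

\begin{lemma}\label{L:Lac}
There is a holomorphic map $\Lambda:B\setminus H\to\C^2$ such that
\begin{enumerate}
\item[(i)] $|\Lambda|$ tends to $\infty$ at every point of $H\setminus\{0\}$;
\item[(ii)] if $\alpha:\D\to B$ is holomorphic and nonconstant, and $\alpha(0)=0$, then $\alpha(t)\notin H$ for small $t\ne0$, and $\Lambda(\alpha(t))\to0$ as $t\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the region $|y|<|x|^\beta$, and put $\rho=|y|/|x|^\beta$. Let $q_k=(k!)^2$ and $m_k=y^{q_k}x^{-\lfloor\beta q_k\rfloor}$. Then
$$
|x|\rho^{q_k}\le|m_k|\le\rho^{q_k}.
$$
Define
$$
\Lambda=\Big(\sum_{k\ \mathrm{odd}}k!\,m_k,\ \sum_{k\ \mathrm{even}}k!\,m_k\Big),\qquad k\geq1 .
$$
The series converge locally uniformly, and $\Lambda\to0$ as $\rho\to0$. On the region $|y|>|x|^\beta$ use the same definition, with $x$ and $y$ exchanged and $\beta$ replaced by $1/\beta$.

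For (i) it is enough to treat the first region. Write $\rho=e^{-\tau}$ with $\tau$ small, and choose $k$ with $1/q_{k+1}<\tau\le1/q_k$. The $k$-th term has modulus at least $k!\,|x|/e$. The earlier terms of the same series contribute at most $(k-1)!$. The later ones have indices $j\ge k+2$, for which $q_j\tau>q_j/q_{j-1}=j^2$. So they contribute at most $\sum j!\,e^{-j^2}<1$. Thus
$$
|\Lambda|\ge k!\,|x|/e-(k-1)!-1 .
$$
As we approach a point of $H\setminus\{0\}$, the index $k$ tends to $\infty$ and $|x|$ stays away from $0$. This proves (i).

For (ii), let $\mu$ and $\nu$ be the orders of vanishing of the two components of $\alpha$. At most one of them is infinite. Since $\beta$ is irrational, $\nu\ne\beta\mu$. If $\nu>\beta\mu$, then $\rho(\alpha(t))\to0$, and (ii) follows. The case $\nu<\beta\mu$ is symmetric.
\end{proof}

Put $\Lambda(0)=0$ and $\Omega=(B\setminus H)\cup\{0\}$. If $\alpha:\D\to B$ is holomorphic and $\alpha(t_0)\in\Omega$, then near $t_0$ the map $\alpha$ takes values in $\Omega$ and $\Lambda\circ\alpha$ is holomorphic.

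\section{Proof of Theorem~\ref{T:Ex}}\label{S:Ex}

Let $N=n-2\ge2$, and let $V$ be the unit ball of $\C^N$. Adding zero components, we regard $\Lambda$ as a map to $\C^N$.

Let $\Sigma$ be a compact Riemann surface of genus $3$ with no holomorphic or antiholomorphic automorphism other than the identity; a generic one will do. By the Riemann--Hurwitz formula, every holomorphic or antiholomorphic self-map of $\Sigma$ is then constant or the identity.

Let $S=\D\times\Sigma$, with points $(z,w)$. Choose a closed coordinate disc $W=\{|y|\le1\}$ in $\Sigma$, and put $x=4z$. This identifies $B$ with an open subset of $S$. We write $o$ for its origin, and set $B_0=\frac12B$.

In $\Sigma\setminus W$ choose distinct points $w_*,w_\infty,w_1,w_2,\dots$ with $w_j\to w_\infty$. Let $G_1,G_2,\dots$ be a base of the topology of $\D\times\C^N$, and put $G_\infty=\emptyset$. Let $M$ be the domain obtained from $S\times\C^N$ by removing the two closed sets
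\begin{gather*}
\overline B_0\times(\C^N\setminus V),\\
K=\{(z,w_j,s):\ 1\le j\le\infty,\ |z|\le\tfrac12,\ (z,s)\notin G_j\}.
\end{gather*}
Removing the first set leaves room for the gluing below. Removing $K$ will restrict the endomorphisms.

Let $M'$ be a separate copy of $B_0\times V$, with points $(b,s')$. Both $M$ and $M'$ contain a copy of $F=\{o\}\times V$. Identify $(b,s)\in M$ with $(b,s')\in M'$ when
\begin{equation}\label{E:Glue}
b\in B_0\setminus H\quad\text{and}\quad s'=s+\Lambda(b).
\end{equation}
Let $X$ be the result of gluing $M$ to $M'\setminus F$, and $Y$ the result of gluing $M\setminus F$ to $M'$.

The gluing map is a biholomorphism between nonempty open sets. At glued points $|\Lambda(b)|<2$. So, by Lemma~\ref{L:Lac}(i), the graph of the gluing map is closed both in $M\times(M'\setminus F)$ and in $(M\setminus F)\times M'$. Hence $X$ and $Y$ are Hausdorff. They are connected complex manifolds of dimension $n$.

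We identify $X$ and $Y$ as sets, by $s'=s$ on $F$. The two structures agree off $F$. The projection $\pi=(z,w)$ to $S$ is holomorphic for both, and so $z$ is a nonconstant bounded holomorphic function on both.

\begin{lemma}\label{L:Same}
The manifolds $X$ and $Y$ have the same holomorphic discs, but the identity map $X\to Y$ is discontinuous.
\end{lemma}

\begin{proof}
Suppose that a holomorphic disc in $X$ meets $F$ at $t=0$. Near $0$ it has the form $(\alpha(t),s(t))$ in $M$. For small $t$ we have $\alpha(t)\in\Omega$, and $s(t)+\Lambda(\alpha(t))$ is holomorphic with values in $V$. So near $0$ the disc lies in $M'$ and is holomorphic in $Y$. The converse is proved in the same way.

The points $(b,0)\in M$ with $b\in H\setminus\{o\}$ converge in $X$ to $(o,0)$ as $b\to o$. They do not lie in $M'$, which is a neighborhood of $(o,0)$ in $Y$.
\end{proof}

\begin{lemma}\label{L:Tri}
Let $X_1,X_2\in\{X,Y\}$, and let $f:X_1\to X_2$ be holomorphic. Then one of the following holds:
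\begin{enumerate}
\item[(A)] $f$ is the identity map of the underlying set;
\item[(B)] $|z\circ f|\ge1/2$ everywhere;
\item[(C)] $\pi\circ f=\gamma\circ z$ for a holomorphic map $\gamma:\D\to S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain $M$ contains $\D\times\{w_*\}\times\C^N$ and
$$
M_0=\{1/2<|z|<1\}\times\Sigma\times\C^N .
$$
Define $(p(z),q(z))=\pi(f(z,w_*,0))$ for $z\in\D$.

On $M_0$ the map $\pi\circ f$ does not depend on $s$, because $\D$ and $\Sigma$ contain no nonconstant entire curves. The function $z\circ f$ does not depend on $w$ there, because $\Sigma$ is compact. For fixed $z$, the component $w\circ f$ is a constant or the identity map of $\Sigma$, and by continuity the same alternative holds for all $z$. By the identity theorem we get, on all of $X_1$, that $z\circ f=p\circ z$, and that either $w\circ f=q\circ z$ or $w\circ f=w$. The first possibility is (C). Assume the second, and assume that (B) fails, so that $D_0=\{|p|<1/2\}$ is nonempty.

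No point of $X_2$ has $w=w_\infty$ and $|z|\le1/2$. Evaluating $f$ at the points of $M_0$ with $w=w_\infty$, we see that $|p(z)|>1/2$ for $|z|>1/2$. So $f(M_0)\subset M_0$, and $s\circ f$ does not depend on $w$ in $M_0$.

The domain $M_1=M\cap\{w\notin W\}$ is also mapped into itself. The identity theorem gives
$$
f(z,w,s)=(p(z),w,\sigma(z,s))\quad\text{on }M_1,
$$
where $\sigma(z,s)=s(f(z,w_*,s))$.

Let $z\in D_0$ and $(z,s)\in G_j$. Then $(z,w_j,s)\in M_1$, and its image avoids $K$. Hence $(p(z),\sigma(z,s))\in G_j$. Since the $G_j$ form a base, $(p(z),\sigma(z,s))=(z,s)$. Thus $f$ is the identity on an open set, and so on the connected manifold $X\setminus F$. Each point of $F$ lies on a disc that meets $F$ only at this point. By Lemma~\ref{L:Same}, $f$ fixes the points of $F$ as well.
\end{proof}

\begin{lemma}\label{L:Both}
In cases {\rm(B)} and {\rm(C)}, $f$ is holomorphic for every choice of $X$ or $Y$ as its source and as its target.
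\end{lemma}

\begin{proof}
For every choice, $f$ is holomorphic on discs by Lemma~\ref{L:Same}. In case (B) it takes values in $M\cap\{|z|>1/4\}$. This set is open in $X$ and in $Y$, and it is K\"ahler, so Proposition~\ref{P:K} applies.

In case (C) the map $\pi\circ f$ is holomorphic for both structures on the source. Fix a point $m$, and put $b=\pi(f(m))$.

Suppose that $b\ne o$. Then $\pi^{-1}(O)$ is K\"ahler for a small neighborhood $O$ of $b$. Indeed, if $b\notin\overline B_0$, it is an open subset of $M$. If $b\in\overline B_0\setminus H$, it embeds in $O\times\C^N$ by $(\pi,s)$, where on $M'$ we put $s=s'-\Lambda\circ\pi$. If $b\in\overline B_0\cap H$, then no gluing occurs over $O$, by Lemma~\ref{L:Lac}(i), and $\pi^{-1}(O)$ is a disjoint union of open subsets of $M$ and $M'$. So Proposition~\ref{P:K} shows that $f$ is holomorphic near $m$.

Suppose that $b=o$. The relation $s'=s+\Lambda\circ\pi$ defines both $s$ and $s'$ on all of $\pi^{-1}(\Omega\cap B_0)$. A point of this set belongs to $M$ exactly when $s\in V$, and to $M'$ exactly when $s'\in V$. Both functions are holomorphic along every disc contained in this set.

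By Lemma~\ref{L:Lac}(ii), $\gamma$ maps a neighborhood of $z(m)$ into $\Omega\cap B_0$. So $s\circ f$ and $s'\circ f$ are defined and holomorphic on discs near $m$. By Hartogs' theorem they are holomorphic there. Their values lie in $V$ at $m$, and hence near $m$. Thus near $m$ the map $f$ is holomorphic both into $M\subset X$ and into $M'\subset Y$.
\end{proof}

Lemmas~\ref{L:Tri} and~\ref{L:Both} show that $E(X)$ and $E(Y)$ consist of the same maps. In particular, they are isomorphic.

A biholomorphism $X\to Y$ cannot be of type (A), by Lemma~\ref{L:Same}. It cannot be of type (B) or (C), since those maps are not surjective. If $f:X\to Y$ is antiholomorphic, the argument at the start of the proof of Lemma~\ref{L:Tri} shows that $\pi\circ f$ depends only on $z$ in $M_0$, because $\Sigma$ has no nonconstant antiholomorphic self-map. As $\pi$ is a submersion, $f$ is not a diffeomorphism. This proves Theorem~\ref{T:Ex}. \qed

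\section{Proof of Theorem~\ref{T:Epi}}\label{S:Epi}

We begin as in \cite{Me}. A surjective $\varphi$ sends constants to constants, and so it defines a map $\psi:X\to Y$ with
\begin{equation}\label{E:Sc}
\varphi f\circ\psi=\psi\circ f,\qquad f\in E(X).
\end{equation}
Choosing $f$ with $\varphi f=c_y$, we see that every $y\in Y$ is a value of $\psi$.

Suppose that $\psi(a)=\psi(b)$ with $a\ne b$. Choose a holomorphic $h:X\to\D$ with $h(a)=0\ne h(b)$. For a holomorphic $\gamma:\D\to X$ and $|\lambda|<1$, apply \eqref{E:Sc} to $f=\gamma\circ(\lambda h)$. This gives
$$
\psi(\gamma(0))=\psi(\gamma(\lambda h(b))).
$$
So $\psi\circ\gamma$ is constant near $0$. Precomposing $\gamma$ with automorphisms of $\D$, we see that $\psi\circ\gamma$ is locally constant, hence constant. Any two points of a coordinate ball lie on a disc, so $\psi$ is constant. This contradicts its surjectivity.

Therefore $\psi$ is a bijection, and by \eqref{E:Sc} the map $\varphi$ is an isomorphism. The Carath\'eodory pseudodistance of $X$ separates points, so $X$ is Kobayashi hyperbolic. Theorem~\ref{T:Main}(b) completes the proof. \qed

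\end{document}
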